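# Factorization of differential operators, quasi-Plücker coordinates, and the embedding conjecture for pseudo-roots

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove the conjecture of Gelfand, Retakh and Wilson that the algebra $Q_n$ of pseudo-roots of a noncommutative polynomial embeds in the free skew field. More generally, the algebra of pseudo-roots of a finite ranked poset embeds in a skew field if and only if the poset can be realized by linear subspaces over a skew field. The proof also gives defining relations for the factors of a generic differential operator and for quasi-Plücker coordinates. The appendix collects the facts about free skew fields that we use.

## Introduction

Let $k$ be any field. All algebras and skew fields below are associative unital $k$-algebras. Let $F_n$ be the free skew field on $x_1,\dots,x_n$, and let $t$ be a central variable. For each $S\subset\{1,\dots,n\}$ there is a unique monic polynomial $P_S(t)=\sum a_lt^l$ of degree $|S|$ over $F_n$ such that $\sum a_lx_i^l=0$ for all $i\in S$. For $i\notin S$ one has
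$$P_{S\cup i}(t)=(t-x_{S,i})P_S(t).$$
Thus every ordering of the roots gives a factorization of $P_{\{1,\dots,n\}}$. The elements $x_{S,i}$ are called pseudo-roots. They were computed in [GR1]: $x_{S,i}$ is the conjugate of $x_i$ by a Vandermonde quasideterminant. Here the quasideterminant $|X|_{ij}$ of a square matrix $X$ is the Schur complement of the submatrix obtained by deleting row $i$ and column $j$.

Computing $P_{S\cup i\cup j}$ in two ways shows that $z_{S,i}=x_{S,i}$ is a solution of
$$z_{S\cup i,j}+z_{S,i}=z_{S\cup j,i}+z_{S,j},\qquad z_{S\cup i,j}\,z_{S,i}=z_{S\cup j,i}\,z_{S,j}. \tag{1}$$
Gelfand, Retakh and Wilson [GRW] introduced the algebra $Q_n$ with generators $z_{S,i}$ and relations (1). They conjectured that the homomorphism
$$\alpha:Q_n\to F_n,\qquad \alpha(z_{S,i})=x_{S,i}, \tag{2}$$
is injective (see also the survey [GGRW]). In other words, every polynomial identity between pseudo-roots should follow from (1).

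Much is known about the abstract algebra $Q_n$. A linear basis was found in [GRW], the Hilbert series in [GGRSW], and the Koszul property in [SW], [P]. The definition was extended in [GRSW] to an algebra $A(\Gamma)$ attached to a ranked poset $\Gamma$, with $Q_n$ corresponding to the Boolean lattice. Rational generation of pseudo-roots inside $F_n$ was studied recently in [R]. None of these results determines the kernel of $\alpha$. The case $n=2$ is elementary, and as far as we know the conjecture has been open for all $n\ge3$.

In this paper we prove the conjecture for all $n$ and $k$ (Theorem 3.3), and we determine all finite $\Gamma$ for which $A(\Gamma)$ embeds in a skew field (Theorem 3.2). We do not know which of the remaining algebras $A(\Gamma)$ are domains.

Our method comes from the paper of Etingof, Gelfand and Retakh [EGR]. They factor a differential operator along a flag of its solutions by means of Wronskian quasideterminants, and they deduce the noncommutative Vieta theorem by passing to operators with constant coefficients. We go in the opposite direction and embed $A(\Gamma)$ in an algebra of differential operators. The gain is that the entries of a generic Wronski matrix are independent variables, while those of a Vandermonde matrix are not.

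The problem then becomes one about the quasi-Plücker coordinates of [GR2], for which we find a basis and defining relations (Theorem 1.1). Algebras given by relations of this kind were studied in [L], [LR], and an embedding theorem for the case of 2-planes was proved in [BR]. We use two familiar devices: evaluation of noncommutative functions on block triangular matrices (see [KV]), and points where a linear matrix has corank one (see [HKV]).

## 1. Quasi-Plücker coordinates

Let $E$ be a skew field and $\Omega\subset\mathbb Z_{\ge0}$. Let $X=(x_{li})$, where $l\in\Omega$ and $1\le i\le n$, be a matrix of noncommuting variables, and let $K=F_E(X)$ be the free skew field over $E$ on these variables (see the Appendix). We regard $E^n$ as a right vector space of columns. For a subspace $U\subset E^n$, let $M_U$ be a matrix whose columns form a basis of $U$.

A *chart* is a pair $c=(U,I)$, where $U\subset E^n$ is a nonzero subspace, $I\subset\Omega$, and $|I|=\dim U$. Let $X_I$ be the submatrix of $X$ with rows in $I$, and put $T_c=X_IM_U$. A suitable substitution turns $T_c$ into the identity, so $T_c$ is invertible over $K$ by Proposition A2. Set
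$$q_c=XM_UT_c^{-1}. \tag{1.1}$$
This matrix does not depend on the choice of $M_U$. Its entries are denoted by $q_c(l,j)$, where $l\in\Omega$ and $j\in I$. For $l\in I$ we have $q_c(l,j)=\delta_{lj}$. The entries with $l\notin I$ will be called the *coordinates* of $c$. They are the right quasi-Plücker coordinates of $XM_U$: for any column $s$,
$$q_c(l,j)=|X_{(I\setminus j)\cup l}M_U|_{ls}\;|X_IM_U|_{js}^{-1}.$$

Let $c=(U,I)$ and $c'=(U',I')$ be charts with $U\subset U'$. The columns of $q_c$ are right linear combinations of those of $q_{c'}$, and the coefficients can be read from the rows in $I'$. Hence
$$q_c(l,j)=\sum_{i\in I'}q_{c'}(l,i)\,q_c(i,j). \tag{1.2}$$
If $c\ne c'$, then $I'\setminus I$ is nonempty. In this case we call the products
$$q_{c'}(l,d)\,q_c(d,j),\qquad d=\min(I'\setminus I),$$
*reducible*. A word in the coordinates is *reduced* if no two adjacent letters form a reducible product.

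**Theorem 1.1.** *Let $\mathcal C$ be any set of charts, and let $G\subset K$ be the $k$-algebra generated by their coordinates.*

*(i) The reduced words form a basis of $G$.*

*(ii) The relations (1.2), for $c,c'\in\mathcal C$ with $U\subset U'$, are defining relations of $G$.*

For the proof we will substitute matrices for the variables. Fix $N$ and put $H=E^N$. A *point* $\xi$ assigns an $N\times N$ matrix over $E$ to each $x_{li}$, while elements of $E$ go to scalar matrices. Row $l$ of $X$ then becomes a linear map $\xi_l:H^n\to H$.

Let $\widehat U\subset H^n$ be the image of $M_U\otimes 1_N$. It is a direct sum of $N$ copies of $U$, so $\widehat U\subset\widehat U'$ if and only if $U\subset U'$. The value of $T_c$ is the map
$$T_c(\xi):\widehat U\to H^I,\qquad h\mapsto(\xi_lh)_{l\in I}.$$
If this map is invertible, the value of $q_c(l,j)$ is $\xi_lT_c(\xi)^{-1}e_j$, where $e_j:H\to H^I$ is the inclusion of the $j$-th summand.

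Given a chart $c=(U,I)$ with $|I|\le N$, choose distinct coordinate functionals $\lambda_j:H\to E$, $j\in I$. Define a functional $\lambda$ on $H^I$ by $\lambda e_j=\lambda_j$.

**Lemma 1.2.** *Let $\mathcal C_0$ be a finite set of charts containing $c$. After enlarging $E$, there exist a point $\xi(\varepsilon)$, of degree at most one in a central variable $\varepsilon$, and a vector $v\in\widehat U$, such that:*

*(a) $T_{c'}(\xi(0))$ is invertible for all $c'\in\mathcal C_0$ other than $c$;*

*(b) $T_c(\xi(\varepsilon))^{-1}=\varepsilon^{-1}v\lambda+Z$, where $Z$ does not depend on $\varepsilon$;*

*(c) $v\notin\widehat U'$ whenever $(U',I')\in\mathcal C_0$ and $U\not\subset U'$.*

*There is also a point at which all $T_{c'}$, $c'\in\mathcal C_0$, are invertible.*

*Proof.* We look for a point $\xi$ which satisfies
$$\lambda T_c(\xi)=0 \tag{1.3}$$
together with the following conditions:

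1. $T_c(\xi)$ maps $\widehat U$ onto $\ker\lambda$.
2. $T_c(\xi)$ is injective on $\widehat U\cap\widehat U'$ for each $U'$ as in (c).
3. $T_{c'}(\xi)$ is invertible for each $c'\ne c$ in $\mathcal C_0$.

These are finitely many lower bounds on the ranks of matrices that depend linearly on $\xi$. Suppose they are met separately by solutions $\xi_{(1)},\dots,\xi_{(p)}$ of (1.3). Then $\sum s_i\xi_{(i)}$, where the $s_i$ are new central variables, meets all of them over the skew field $E(s_1,\dots,s_p)$. Indeed, specializing central variables to $0$ or $1$ cannot increase the rank. So we may treat the conditions one at a time. The same argument, without (1.3), proves the last assertion of the lemma.

Under (1.3), $T_c(\xi)$ can be any linear map from $\widehat U$ to $\ker\lambda$, and $\dim\ker\lambda=\dim\widehat U-1$. This settles condition 1. It also settles condition 2, since $\widehat U\cap\widehat U'$ is a proper subspace of $\widehat U$.

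Consider condition 3 for $c'=(U',I')$. Suppose first that there is an index $j\in I\setminus I'$. Choose the $\xi_l$ with $l\ne j$ so that $T_{c'}(\xi)$ is invertible, and then solve (1.3) for $\xi_j$. This is possible because $\lambda_j\neq0$.

Now suppose that $I\subset I'$. Then $U'\not\subset U$, since otherwise $c'=c$. Take a linear form $\psi$ on $H^n$ which vanishes on $\widehat U$ but not on $\widehat U'$. Extend $\lambda$ by zero to $H^{I'}$, and choose coordinates on $H^{I'}$ of which $\lambda$ is the first. Complete $\psi$ to a list of forms on $H^n$ that restricts to a basis of the dual of $\widehat U'$. This list defines a map $(\xi_l)_{l\in I'}:H^n\to H^{I'}$ which is bijective on $\widehat U'$ and satisfies (1.3).

Thus $\xi$ exists. Let $v$ span the kernel of $T_c(\xi)$. Condition 2 gives (c). Choose $h\in H^I$ with $\lambda h=1$ and a form $\chi$ on $H^n$ with $\chi v=1$. Define $\xi(\varepsilon)$ by adding $\varepsilon h\chi$ to the map $(\xi_l)_{l\in I}$. Condition 3 gives (a). Finally, $T_c(\xi(\varepsilon))$ sends $v$ to $\varepsilon h$, and it restricts to an isomorphism $\widehat U\cap\ker\chi\to\ker\lambda$ which does not depend on $\varepsilon$. This gives (b). □

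*Proof of Theorem 1.1.* For $c\ne c'$ and $l\notin I'$, the terms of length two in (1.2) are those with $i\in I'\setminus I$. So (1.2) expresses a reducible product through shorter words and through nonreducible products with the same charts and the same outer indices. Making this substitution in a word does not affect the reducibility of the other adjacent pairs. By induction on the length and on the number of reducible pairs, the algebra defined by (1.2) is spanned by reduced words. Both assertions will therefore follow once we show that reduced words are linearly independent in $K$.

Let $g=\sum\gamma_ww$ be a nontrivial $k$-linear combination of reduced words. Choose a word of maximal length among those with nonzero coefficient:
$$w_0=q_{c_1}(l_1,j_1)\cdots q_{c_r}(l_r,j_r),\qquad c_a=(U_a,I_a).$$
We may assume that $r\ge1$. Let $\mathcal C_0$ be the set of charts occurring in $g$, and take $N\ge|I|$ for all $(U,I)\in\mathcal C_0$. By Proposition A2, it suffices to find a matrix substitution under which all $T_c$, $c\in\mathcal C_0$, are invertible and $g$ is nonzero.

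*Step 1. The substitution.* Let $\xi^0$ be a point at which all these $T_c$ are invertible. For $1\le a\le r$, apply Lemma 1.2 to $c_a$, using a separate variable $\varepsilon_a$. Denote the resulting data by $\xi^a$, $v^a$, $\lambda^a$, $\lambda_j^a$.

For $2\le a\le r$ define numbers $\kappa_a(j,l)\in k$, where $j\in I_{a-1}$ and $l\notin I_a$, as follows:

- $\kappa_a(j_{a-1},l_a)=1$.
- If $U_a\subset U_{a-1}$ and $j_{a-1}=l_a$, then $\kappa_a(d,d)=-1$ for $d=\min(I_{a-1}\setminus I_a)$.
- All other values are zero.

In the second case $d\ne l_a$, because $w_0$ is reduced. So the definition is consistent, and
$$\sum_{j\in I_{a-1}\setminus I_a}\kappa_a(j,j)=0\qquad\text{whenever }U_a\subset U_{a-1}. \tag{1.4}$$

Next choose columns $y^a_l\in k^N$, $l\in\Omega$. For $a=1$, let $y^1_{l_1}$ be nonzero and the others zero. For $a\ge2$, let $y^a_l=0$ if $l\in I_a$, and let
$$\lambda_j^{a-1}y^a_l=\kappa_a(j,l)\qquad (j\in I_{a-1},\ l\notin I_a).$$
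This is possible since the $\lambda_j^{a-1}$ are distinct coordinate functionals.

Choose forms $\varphi^a$ on $H^n$ with $\varphi^av^a=1$. If $a\geq2$ and $U_a\not\subset U_{a-1}$, we require in addition that $\varphi^a$ vanish on $\widehat U_{a-1}$, which is allowed by Lemma 1.2(c). Define points $\eta^a$ by $\eta^a_l=y^a_l\varphi^a$. Then
$$T_{c_a}(\eta^a)=0\quad(1\le a\le r),\qquad \lambda^{a-1}T_{c_{a-1}}(\eta^a)=0\quad(2\le a\le r). \tag{1.5}$$
The first equality holds because $y^a_l=0$ for $l\in I_a$. The second follows from (1.4) if $U_a\subset U_{a-1}$, and from the choice of $\varphi^a$ otherwise.

Now substitute for each variable a block bidiagonal matrix, with blocks numbered from $0$ to $r$. Its block $(a,a)$ is taken from $\xi^a$, and its block $(a-1,a)$ from $\eta^a$. The entries lie in the skew field $E((\varepsilon_1))\cdots((\varepsilon_r))$.

*Step 2. The poles.* Call a matrix *regular* if its entries lie in $E[[\varepsilon_1,\dots,\varepsilon_r]]$. For $c\in\mathcal C_0$, the value of $T_c$ is block bidiagonal with invertible diagonal blocks. For $a\le b$, block $(a,b)$ of its inverse is
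$$(-1)^{b-a}\Big(\prod_{i=a}^{b-1}T_c(\xi^i)^{-1}T_c(\eta^{i+1})\Big)\,T_c(\xi^b)^{-1}, \tag{1.6}$$
with the factors in increasing order of $i$.

Every factor in the parentheses is regular. If $i=0$ or $c\neq c_i$, this follows from the choice of $\xi^0$ and Lemma 1.2(a). If $c=c_i$, it follows from Lemma 1.2(b) and the second equality in (1.5). Consequently:

$(*)$ Block $(a,b)$ of $q_c(l,j)$ is regular unless $b\ge1$ and $c=c_b$. In that case it becomes regular after multiplication by $\varepsilon_b$.

By (1.6) and the first equality in (1.5), block $(a-1,a)$ of $T_{c_a}^{-1}$ vanishes. Hence block $(a-1,a)$ of $q_{c_a}(l,j)$ equals
$$\eta^a_l\,T_{c_a}(\xi^a)^{-1}e_j=\varepsilon_a^{-1}\,y^a_l\lambda^a_j+\text{a constant matrix}. \tag{1.7}$$

*Step 3. The residue.* For a word $w$ occurring in $g$, let $\operatorname{Res}w$ be the coefficient of $(\varepsilon_1\cdots\varepsilon_r)^{-1}$ in block $(0,r)$ of its value. Let $s\le r$ be the length of $w$. This block is a sum over sequences $0=a_0\le a_1\le\dots\le a_s=r$. The summand is the product of the blocks $(a_{i-1},a_i)$ of the successive letters.

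By $(*)$, a summand can have poles in all of $\varepsilon_1,\dots,\varepsilon_r$ only if $s=r$, $a_i=i$ for all $i$, and the $i$-th letter belongs to the chart $c_i$. For words with this sequence of charts, (1.7) gives
$$\operatorname{Res}\ q_{c_1}(l'_1,j'_1)\cdots q_{c_r}(l'_r,j'_r)=y^1_{l'_1}\Big(\prod_{a=2}^r\kappa_a(j'_{a-1},l'_a)\Big)\lambda^r_{j'_r}.$$

The entries $\kappa_a(d,d)=-1$ correspond to reducible products, so they never occur for a reduced word. Therefore the only reduced words with nonzero residue are the words $w_0(j)$ obtained from $w_0$ by replacing the last index $j_r$ with some $j\in I_r$. We get
$$\operatorname{Res}g=y^1_{l_1}\sum_{j\in I_r}\gamma_{w_0(j)}\lambda^r_j.$$
This is nonzero, since $\gamma_{w_0}\ne0$ and the $\lambda^r_j$ are linearly independent. □

**Example.** Take $E=k$, and let $\mathcal C$ consist of all charts $(U,I)$ with $U$ in a fixed flag. Then $G$ is the algebra generated by all quasi-Plücker coordinates of a generic flag. If the flag has a single member, we get the Grassmannian. Theorem 1.1 says that in all these cases the quadratic relations (1.2) imply every other polynomial relation.

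## 2. Factorization of differential operators

If $B$ is an algebra with a derivation $b\mapsto b'$, we write $B[D]$ for the algebra of differential operators over $B$, in which $Db=bD+b'$. Operators act on $B$ in the usual way. The Wronski matrix of $g_1,\dots,g_m\in B$ is $W(g_1,\dots,g_m)=(g_i^{(l)})$, with rows $0\le l<m$.

The following is [EGR, Theorem 1.1]. We recall the proof, since it works in any characteristic.

**Proposition 2.1.** *Let $K$ be a skew field with a derivation, and suppose that $W(g_1,\dots,g_m)$ is invertible.*

*(i) There is a unique monic operator $L_m$ of order $m$ annihilating $g_1,\dots,g_m$. The element $L_mg$ is the quasideterminant of $W(g_1,\dots,g_m,g)$ at its lower right corner.*

*(ii) If $W(g_1,\dots,g_{m+1})$ is also invertible, then $w=L_mg_{m+1}$ is nonzero, and $L_{m+1}=(D-w'w^{-1})L_m$.*

*Proof.* The coefficients of $L_m$ satisfy a linear system with matrix $W(g_1,\dots,g_m)$. Solving it gives (i). In (ii), $w\ne0$ because it is a Schur complement in an invertible matrix. The operator $(D-w'w^{-1})L_m$ is monic and annihilates $g_1,\dots,g_{m+1}$, so it equals $L_{m+1}$. □

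A *ranked poset* is a poset $\Gamma$ with a least element $0$ and a strictly increasing function $u\mapsto|u|\in\mathbb Z_{\ge0}$, such that $|0|=0$ and $|v|=|u|+1$ whenever $v$ covers $u$. We write $u\lessdot v$ for the covering relation. The Hasse diagram of $\Gamma$ is a layered graph in the sense of [GRSW].

Let $B(\Gamma)$ be the differential algebra generated by elements $b_{uv}$, $u\lessdot v$, subject to the following relations: for each $u$, the operator
$$L_u=(D-b_{u_{m-1}u_m})\cdots(D-b_{u_0u_1}) \tag{2.1}$$
is the same for all chains $0=u_0\lessdot\dots\lessdot u_m=u$. For the Boolean lattice these are the differential analogues of (1) considered in [GRW]:
$$b_{S\cup i,j}+b_{S,i}=b_{S\cup j,i}+b_{S,j},\qquad b_{S\cup i,j}b_{S,i}-b'_{S,i}=b_{S\cup j,i}b_{S,j}-b'_{S,j}.$$

A *realization* of $\Gamma$ over a skew field $E$ is a family of subspaces $V_u\subset E^n$, $u\in\Gamma$, such that
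$$\dim V_u=|u|,\qquad V_u\subset V_v\iff u\le v.$$

Fix a realization, and take $\Omega=\mathbb Z_{\ge0}$ in Section 1. By Proposition A3, the skew field $K=F_E(X)$ has a derivation which vanishes on $E$ and sends $x_{li}$ to $x_{l+1,i}$. Put $f_i=x_{0i}$ and $f=(f_1,\dots,f_n)$. Then row $l$ of $X$ is $f^{(l)}$.

For $u\ne0$, consider the chart $c(u)=(V_u,\{0,\dots,|u|-1\})$. The matrix $T_{c(u)}$ is the Wronski matrix of the entries of $fM_{V_u}$, and it is invertible. By Proposition 2.1 there is a unique monic operator $\Lambda_u\in K[D]$ of order $|u|$ annihilating $fa$ for all $a\in V_u$. We put $\Lambda_0=1$. For $u\lessdot v$ and $a\in V_v\setminus V_u$ we have
$$\Lambda_v=(D-w_{uv}'w_{uv}^{-1})\Lambda_u,\qquad w_{uv}=\Lambda_u(fa). \tag{2.2}$$
So there is a homomorphism of differential algebras
$$\theta:B(\Gamma)\to K,\qquad\theta(b_{uv})=w'_{uv}w_{uv}^{-1},$$
and it takes $L_u$ to $\Lambda_u$.

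**Theorem 2.2.** *For every realization of $\Gamma$, the homomorphism $\theta$ is injective.*

*Proof.* Write $B=B(\Gamma)$. Let $u\in\Gamma$ and $m=|u|\ge1$. Division by the monic operator $L_u$ defines unique elements $p_u(l,j)\in B$ such that
$$D^l\equiv\sum_{j=0}^{m-1}p_u(l,j)D^j\pmod{B[D]L_u}. \tag{2.3}$$
For $l<m$ we have $p_u(l,j)=\delta_{lj}$. Applying $\theta$ to (2.3) and letting both sides act on $fM_{V_u}$, we find
$$\theta(p_u(l,j))=q_{c(u)}(l,j).$$

The elements $p_u(l,j)$ generate $B$ as an algebra. Indeed, comparing coefficients in $L_v=(D-b_{uv})L_u$ gives
$$b_{uv}=p_v(m+1,m)-p_u(m,m-1),$$
where the last term is omitted if $u=0$. Multiplying (2.3) by $D$ on the left gives
$$p_u(l,j)'=p_u(l+1,j)-p_u(l,j-1)-p_u(l,m-1)p_u(m,j),$$
where $p_u(l,-1)=0$. Thus the subalgebra generated by the $p_u(l,j)$ contains all $b_{uv}$ and is stable under the derivation.

If $V_u\subset V_v$, then $u\le v$, and so $L_v\in B[D]L_u$. Reducing $D^l$ first modulo $L_v$ and then modulo $L_u$, we obtain
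$$p_u(l,j)=\sum_{i<|v|}p_v(l,i)\,p_u(i,j).$$
These are the relations (1.2) for the set of charts $\mathcal C=\{c(u):u\neq0\}$. By Theorem 1.1(ii), there is a homomorphism $G\to B$ sending $q_{c(u)}(l,j)$ to $p_u(l,j)$. It is surjective, and its composition with $\theta$ is the inclusion $G\subset K$. Hence $\theta$ is injective. □

**Example.** Let $\Gamma$ be the lattice of all subspaces of $k^n$, and let $L$ be the monic operator of order $n$ annihilating the generic functions $f_1,\dots,f_n$. Every complete flag in their $k$-span gives a factorization of $L$. By Theorem 2.2, all differential polynomial identities between the factors in all these factorizations follow from the relations (2.1).

## 3. Algebras of pseudo-roots

For a ranked poset $\Gamma$, the algebra $A(\Gamma)$ of [GRSW] is generated by elements $z_{uv}$, $u\lessdot v$. The relations say that for each $u$ the polynomial
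$$P_u(t)=(t-z_{u_{m-1}u_m})\cdots(t-z_{u_0u_1}) \tag{3.1}$$
is the same for all chains $0=u_0\lessdot\dots\lessdot u_m=u$. Monic polynomials can be cancelled, so this is equivalent to the same requirement for chains between any two comparable elements.

In the Boolean lattice, any two such chains are connected by interchanges of adjacent steps. Hence in this case $A(\Gamma)=Q_n$, with $z_{S,S\cup i}=z_{S,i}$.

**Proposition 3.1.** *The formula $\iota(z_{uv})=b_{uv}-D$ defines an injective homomorphism $\iota:A(\Gamma)\to B(\Gamma)[D]$.*

*Proof.* Since $t$ is central, the substitution $D\mapsto D+t$ defines a homomorphism $B(\Gamma)[D]\to B(\Gamma)[D][t]$. It takes $D-b_{uv}$ to $t-(b_{uv}-D)$. Applying it to (2.1), we see that the elements $b_{uv}-D$ satisfy the relations of $A(\Gamma)$.

Now give $A(\Gamma)$ the zero derivation. Over this differential algebra, operators are just polynomials in a central variable $D$. So $b_{uv}\mapsto z_{uv}$ defines a differential homomorphism $B(\Gamma)\to A(\Gamma)$. Extend it to $B(\Gamma)[D]$ by sending $D$ to $0$. The resulting map is a left inverse of $\iota$. □

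For a skew field $K$ with a derivation, $K[D]$ is an Ore domain. We denote its skew field of fractions by $K(D)$.

**Theorem 3.2.** *(i) If $\Gamma$ has a realization over a skew field, then $A(\Gamma)$ embeds in a skew field. In the notation of (2.2), an embedding is given by*
$$\beta:A(\Gamma)\to K(D),\qquad\beta(z_{uv})=-w_{uv}\,D\,w_{uv}^{-1}.$$

*(ii) Conversely, if $\Gamma$ is finite and $A(\Gamma)$ embeds in a skew field $E$, then $\Gamma$ has a realization over $E$.*

*Proof.* (i) By Proposition 3.1 and Theorem 2.2, the maps
$$A(\Gamma)\to B(\Gamma)[D]\to K[D]\subset K(D)$$
are injective. Their composition sends $z_{uv}$ to $w'_{uv}w_{uv}^{-1}-D=-w_{uv}Dw_{uv}^{-1}$.

(ii) Let $\sigma$ be the shift operator on sequences $(y_0,y_1,\dots)$ of elements of $E$. Let $V_u$ be the kernel of $P_u(\sigma)$, with coefficients acting on the left. It is a right $E$-space of dimension $|u|$, since the first $|u|$ terms of a solution can be prescribed freely. All the $V_u$ lie in one finite-dimensional space.

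Divide $P_v$ by $P_u$ on the right in $A(\Gamma)[t]$. The remainder has degree less than $|u|$, so it annihilates $V_u$ only if it is zero. Thus $V_u\subset V_v$ if and only if $P_u$ is a right divisor of $P_v$ in $A(\Gamma)[t]$. This certainly holds if $u\le v$.

Suppose that $u\not\le v$, so that $u\ne0$. Send $z_{ab}$ to $1$ if $b\ge u$ and $a\not\ge u$, and to $0$ otherwise. A chain from $0$ to an element $e$ contains exactly one such step if $e\ge u$, and none otherwise. So this rule defines a character of $A(\Gamma)$. It takes $P_u$ to $t^{|u|-1}(t-1)$ and $P_v$ to $t^{|v|}$. Hence $P_u$ does not divide $P_v$. □

We can now prove the conjecture.

**Theorem 3.3.** *For every $n$ and every field $k$, the homomorphism $\alpha:Q_n\to F_n$ is injective.*

*Proof.* Realize the Boolean lattice by the coordinate subspaces of $k^n$. Theorem 3.2 gives an embedding $\beta:Q_n\to K(D)$, with
$$\zeta_i:=\beta(z_{\emptyset,i})=-f_iDf_i^{-1}.$$
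Since $g\cdot(-D)=(-D)g+g'$ for $g\in K$, we have
$$\zeta_i^{\,l}f_i=f_i(-D)^l=\sum_{j=0}^l\binom lj(-D)^{l-j}f_i^{(j)}. \tag{3.2}$$

For a set $S$ of size $m$, let $\mathcal V_S(\zeta)$ be the Vandermonde matrix $(\zeta_i^{\,l})$, with $0\le l<m$ and $i\in S$. By (3.2), the matrix $\mathcal V_S(\zeta)\operatorname{diag}(f_i)_{i\in S}$ is the product of a lower unitriangular matrix and the Wronski matrix of $(f_i)_{i\in S}$. Therefore $\mathcal V_S(\zeta)$ is invertible.

The polynomial $\beta(P_S)=t^m+\sum_{l<m}a_lt^l$ is divisible on the right by $t-\zeta_i$ for each $i\in S$. It follows that $\zeta_i^m+\sum a_l\zeta_i^{\,l}=0$, that is,
$$(a_0,\dots,a_{m-1})=-(\zeta_i^m)_{i\in S}\,\mathcal V_S(\zeta)^{-1}. \tag{3.3}$$
The coefficients of $\alpha(P_S)$ are given by the same formula with $x_i$ in place of $\zeta_i$.

Each $z_{S,i}$ is the difference of the subleading coefficients of $P_S$ and $P_{S\cup i}$. So for any $g\in Q_n$, the element $\alpha(g)$ is a polynomial in the $x_i$ and the entries of the matrices $\mathcal V_S(x)^{-1}$, and $\beta(g)$ is the same polynomial with $\zeta$ in place of $x$. Apply Proposition A2 to the substitution $x_i\mapsto\zeta_i$. If $\alpha(g)=0$, we get $\beta(g)=0$, and hence $g=0$. □

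Combining this theorem with the results on $Q_n$ quoted in the Introduction, we obtain a description of the algebra generated by the actual pseudo-roots.

**Corollary 3.4.** *The algebra $Q_n$ is a domain. The subalgebra of $F_n$ generated by the $x_{S,i}$ has defining relations (1). With all $x_{S,i}$ in degree one, it is a Koszul algebra with Hilbert series*
$$\frac{1-\tau}{1-\tau(2-\tau)^n}.$$

*Proof.* The first two statements follow from Theorem 3.3. The Hilbert series of $Q_n$ is given by this formula [GGRSW], and $Q_n$ is Koszul [SW], [P]. □

Theorem 3.2 also applies to every finite distributive lattice and to the face poset of every finite simplicial complex, since these are realized by coordinate subspaces. For geometric lattices it takes the following form.

**Corollary 3.5.** *Let $\Gamma$ be the lattice of flats of a finite simple matroid. Then $A(\Gamma)$ embeds in a skew field if and only if the matroid is representable over a skew field containing $k$ in its center.*

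*Proof.* Given a representation, the spans of the flats form a realization of $\Gamma$. Conversely, given a realization, choose a nonzero vector in $V_a$ for each atom $a$. If $a\not\le u$, then $u\vee a$ covers $u$ and $V_a\not\subset V_u$, so $V_{u\vee a}=V_u+V_a$. By induction, the vectors of any set of atoms span the subspace attached to their join. Thus they represent the matroid. □

**Example.** The Fano plane is representable over a skew field exactly when that skew field has characteristic two. So its algebra $A(\Gamma)$ embeds in a skew field if and only if $\operatorname{char}k=2$. The algebra of a finite non-Desarguesian plane does not embed in a skew field for any $k$.

## Appendix: Free skew fields

The results of this appendix are known and go back to Cohn [C]. We quote the basic theorem and derive the two consequences used above.

**A1. Full matrices.**

Let $E$ be a skew field and $X$ a set. Let $R=E*_kk\langle X\rangle$ be the free product over $k$. An $m\times m$ matrix over $R$ is *full* if it is not the product of an $m\times(m-1)$ matrix and an $(m-1)\times m$ matrix over $R$.

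**Theorem A1** ([C], Chapters 4 and 5). *The ring $F_E(X)$ obtained from $R$ by universally inverting all full matrices is a skew field containing $R$.*

This is the free skew field. In particular, $F_n=F_k(x_1,\dots,x_n)$.

**A2. Substitution of matrices.**

**Proposition A2.** *Let $\rho$ be a homomorphism from $R$ to a matrix algebra $\mathcal M$ over a skew field. Let $\Sigma$ be a set of square matrices over $R$ whose images under $\rho$ are invertible. Then the matrices in $\Sigma$ are invertible over $F_E(X)$. If a polynomial $g$ in elements of $R$ and entries of the matrices $T^{-1}$, $T\in\Sigma$, vanishes in $F_E(X)$, then its value in $\mathcal M$ is also zero.*

*Proof.* A square matrix over $\mathcal M$ with a one-sided inverse is invertible. A matrix that is not full is a product of two square matrices, the first of which has a zero column. Its image under $\rho$ therefore cannot be invertible. So the matrices in $\Sigma$ are full, and the first assertion follows.

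We can write $g=a\Lambda^{-1}b$, where $a$ is a row over $R$, $b$ is a column over $R$, and $\Lambda$ is a block triangular matrix over $R$ with diagonal blocks in $\Sigma\cup\{1\}$. Indeed, such expressions are closed under addition, by taking direct sums, and under multiplication, since
$$a_1\Lambda_1^{-1}b_1\,a_2\Lambda_2^{-1}b_2=\begin{pmatrix}a_1&0\end{pmatrix}\begin{pmatrix}\Lambda_1&-b_1a_2\\0&\Lambda_2\end{pmatrix}^{-1}\begin{pmatrix}0\\b_2\end{pmatrix}.$$
The resulting formula for $g$ is valid both in $F_E(X)$ and in $\mathcal M$.

If $g=0$ in $F_E(X)$, then the bordered matrix below is singular over $F_E(X)$, so it is not full. Hence
$$\begin{pmatrix}\Lambda&b\\a&0\end{pmatrix}=\begin{pmatrix}Y_1\\Y_2\end{pmatrix}\begin{pmatrix}Z_1&Z_2\end{pmatrix}$$
over $R$, with $Y_1$ and $Z_1$ square. Over $\mathcal M$ the product $Y_1Z_1=\Lambda$ is invertible, and so are both factors. Thus in $\mathcal M$ we have
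$$g=Y_2Z_1(Y_1Z_1)^{-1}Y_1Z_2=Y_2Z_2=0.\qquad\square$$

**A3. Derivations.**

**Proposition A3.** *Any map $X\to F_E(X)$, $x\mapsto x'$, extends to a derivation of $F_E(X)$ that vanishes on $E$.*

*Proof.* Let $\delta$ be a central element with $\delta^2=0$. The rule $x\mapsto x+\delta x'$, together with the identity on $E$, defines a homomorphism $R\to F_E(X)[\delta]$. Full matrices become invertible under it, since they are invertible modulo $\delta$. So it extends to $F_E(X)$. The extension is the identity modulo $\delta$, and its coefficient of $\delta$ is the required derivation. □

## References

[BR] A. Berenstein, V. Retakh, *Noncommutative marked surfaces*, Adv. Math. 328 (2018).

[C] P. M. Cohn, *Skew fields: theory of general division rings*, Cambridge University Press, 1995.

[EGR] P. Etingof, I. Gelfand, V. Retakh, *Factorization of differential operators, quasideterminants, and nonabelian Toda field equations*, Math. Res. Lett. 4 (1997).

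[GGRSW] I. Gelfand, S. Gelfand, V. Retakh, S. Serconek, R. Wilson, *Hilbert series of quadratic algebras associated with pseudo-roots of noncommutative polynomials*, J. Algebra 254 (2002).

[GGRW] I. Gelfand, S. Gelfand, V. Retakh, R. Wilson, *Quasideterminants*, Adv. Math. 193 (2005).

[GR1] I. Gelfand, V. Retakh, *Noncommutative Vieta theorem and symmetric functions*, in: The Gelfand Mathematical Seminars 1993–1995, Birkhäuser, 1996.

[GR2] I. Gelfand, V. Retakh, *Quasideterminants, I*, Selecta Math. 3 (1997).

[GRSW] I. Gelfand, V. Retakh, S. Serconek, R. Wilson, *On a class of algebras associated to directed graphs*, Selecta Math. 11 (2005).

[GRW] I. Gelfand, V. Retakh, R. Wilson, *Quadratic linear algebras associated with factorizations of noncommutative polynomials and noncommutative differential polynomials*, Selecta Math. 7 (2001).

[HKV] J. W. Helton, I. Klep, J. Volčič, *Geometry of free loci and factorization of noncommutative polynomials*, Adv. Math. 331 (2018).

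[KV] D. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, *Foundations of free noncommutative function theory*, Amer. Math. Soc., 2014.

[L] A. Lauve, *A quasideterminantal approach to quantized flag varieties*, Ph.D. thesis, Rutgers University, 2005.

[LR] R. Laugwitz, V. Retakh, *Algebras of quasi-Plücker coordinates are Koszul*, J. Pure Appl. Algebra 222 (2018).

[P] D. Piontkovski, *Algebras associated to pseudo-roots of noncommutative polynomials are Koszul*, Internat. J. Algebra Comput. 15 (2005).

[R] M. Ramani, *A matrix-degree obstruction to rational generation of Boolean-lattice pseudo-roots*, arXiv:2607.20248.

[SW] S. Serconek, R. Wilson, *The quadratic algebras associated with pseudo-roots of noncommutative polynomials are Koszul algebras*, J. Algebra 278 (2004).
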